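\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Borel's theorem in higher codimension]{Tropical intersections and Borel's theorem in higher codimension}
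\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32H30; Secondary 14T90, 32A15}
\keywords{moving targets, exponential polynomials, tropical geometry, amoebas, exponential-algebraic closedness}

\begin{abstract}
By a theorem of Borel, a sum of exponentials of polynomials has infinitely many zeros when its coefficients are entire functions of smaller order.
In this paper, we prove such a theorem for systems in several variables, that is, for slowly moving targets of any codimension in an algebraic torus.
The hypothesis is a set of dimension inequalities, and the coefficients need not be generic.
We also show that the same inequalities characterize when the real part of a complex algebraic variety meets a tropicalization transversally.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A theorem going back to Borel (\cite{Bor97}) says that a function $c_0e^{p_0}+\dots+c_ke^{p_k}$ $(k\geq 1)$ of one variable has infinitely many zeros if the differences $p_i-p_j$ $(i\neq j)$ are polynomials of degree $\rho\geq1$ and the $c_i$ are non-zero entire functions of order less than $\rho$.
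It is the basic example of a holomorphic map to a torus which meets a slowly moving hypersurface.
For targets of higher codimension, growth does not control intersections in the same way.
Cornalba and Shiffman (\cite{CS72}) showed that the number of common zeros of two entire functions of order zero can grow arbitrarily fast.
In the other direction, Fatou--Bieberbach maps of finite order omit open sets (see \cite{Fra26} for explicit examples).

For algebraic targets, the expected statement is Zilber's \textit{exponential-algebraic closedness} conjecture (\cite{Zil05}), which implies quasiminimality of the complex exponential field by Bays and Kirby (\cite{BK18}).
Brownawell and Masser (\cite{BM17}) proved it when the exponents are algebraically independent (see also \cite{DFT18} and \cite{AKM23}), and Mantova and Masser (\cite{MM24}) proved it when they lie on a curve.
Zeros of systems with linear exponents and constant coefficients were studied by Kazarnovskii (\cite{Kaz81}).
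Gallinaro (\cite{Gal23}) proved the conjecture for these systems using tropical geometry.

In this paper, we prove Borel's theorem for targets of arbitrary codimension, with arbitrary coefficients of smaller order.
We use Zilber's dimension condition in the following form.
Let $p\colon Y\to\C^n$ be a morphism from an irreducible complex variety, and $W$ an irreducible subvariety of the torus $T:=\mathbb{G}_m^n$ over some field.
The pair $(p,W)$ is \textit{rotund} if
$$\dim A\,p(Y)+\dim W^A\geq \rank A$$
for every integer matrix $A$ with $n$ columns, where $W^A$ is the image of $W$ under the monomial map given by $A$.
\begin{itemize}
\item We put $\cO_\rho$ the ring of entire functions on $\C^d$ of order less than $\rho$, and $\cK_\rho$ its fraction field.
\item For a polynomial map $p=(p_1,\dots,p_n)\colon\C^d\to\C^n$ of degree $\rho\geq1$, we put $p^0$ its homogeneous part of degree $\rho$.
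\end{itemize}

\begin{thm}\label{main}
Assume that $p^0_1,\dots,p^0_n$ are linearly independent over $\Q$.
Let $f_1,\dots,f_k,g\in\cO_\rho[w_1^{\pm1},\dots,w_n^{\pm1}]$.
Assume that the variety $\{f_1=\dots=f_k=0\}\subset T$ over $\cK_\rho$ has an irreducible component $W$ of codimension $d$ such that $(p^0,W)$ is rotund and $g$ does not vanish identically on $W$.
Then for every $\epsilon>0$ and all sufficiently large $R$, the system
$$f_1(z,e^{p(z)})=\dots=f_k(z,e^{p(z)})=0$$
has at least $R^{\rho d-\epsilon}$ isolated solutions $z\in\C^d$ with $|z|\leq R$ and $g(z,e^{p(z)})\neq0$.
\end{thm}

\begin{cor}\label{Borel}
For $1\leq i\leq d$, let
$$F_i=c_{i,0}+c_{i,1}e^{p_{i,1}}+\dots+c_{i,n_i}e^{p_{i,n_i}}\qquad(c_{i,j}\in\cO_\rho\setminus\{0\}),$$
where the $p_{i,j}$ are polynomials of degree $\rho$.
Assume that the leading forms of all the $p_{i,j}$ are linearly independent over $\Q$, and that those of $p_{1,1},\dots,p_{d,1}$ are algebraically independent over $\C$.
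Then $F_1,\dots,F_d$ have infinitely many isolated common zeros, and no non-zero element of $\cO_\rho$ vanishes at all of them.
\end{cor}

\begin{rem}
The linear independence in Theorem \ref{main} is only a normalization, since exponentials of polynomials of smaller degree belong to $\cO_\rho$.
Coefficients of order $\rho$ cannot be allowed, as the equation $e^z=e^z+1$ shows.
The exponent $\rho d$ is attained by the system $e^{z_i^\rho}=2$ $(1\leq i\leq d)$.
When $p=p^0$ and $W$ is defined over $\C$, rotundity is necessary for the existence of one isolated solution of $e^{p(z)}\in W$, because $(z,w)\mapsto we^{-p(z)}$ is open at such a solution.
\end{rem}

The same proof allows all coefficients of finite order when the exponents grow exponentially.

\begin{thm}\label{double}
In Theorem \ref{main}, assume that $p=p^0$, and replace $\cO_\rho$ by the ring of all entire functions of finite order.
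We put $E(z):=\exp p(e^{z_1},\dots,e^{z_d})$.
Then the system $f_1(z,E(z))=\dots=f_k(z,E(z))=0$ has infinitely many isolated solutions with $g(z,E(z))\neq0$.
\end{thm}

The solutions are located by the following intersection theorem.
The map $\re p$ need not be proper, so the usual stable intersection of tropical cycles does not apply to its image.
(For hypersurfaces, such images are the imaginary projections of \cite{JTW19}, up to multiplication by $i$.)

\begin{thm}\label{real}
Let $Y$ be a smooth irreducible complex variety of dimension $d$, $p\colon Y\to\C^n$ a morphism, and $W\subset T$ an irreducible closed complex subvariety of codimension $d$.
The following are equivalent.
\begin{enumerate}
\item The pair $(p,W)$ is rotund.
\item For some $y\in Y$, some maximal cone of $\Trop(W)$ is transverse to $dp(T_yY)$.
\item The points $y$ such that $\re p(y)$ lies in a maximal cone of $\Trop(W)$ transverse to $dp(T_yY)$ are Zariski dense in $Y$.
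\end{enumerate}
\end{thm}

\begin{rem}
For polynomial coefficients, Theorem \ref{main} gives cases of Zilber's conjecture, but we do not prove the whole conjecture.
Our hypothesis involves only the leading forms and the generic fiber, and it is stronger than his.
We also do not know whether coefficients of order $\rho$ and minimal type can be allowed.
\end{rem}

Our main tools for Theorem \ref{real} are the vanishing theorem for constructible sheaves on Stein manifolds and the weak Zilber--Pink theorem.
The argument with hemispheres in its proof is modeled on the inversion formula for the Fourier--Sato transform (\cite{KS90}).
To deduce Theorem \ref{main}, we follow the tropical intersection through smaller and smaller balls, until the coefficients are almost constant.
There we apply Gallinaro's theorem.

The paper is organized as follows.
Section \ref{sec:notation} contains our notation.
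In Section \ref{sec:trop}, we collect facts on tropicalizations and exponential sums.
In Section \ref{sec:real}, we prove Theorem \ref{real}.
In Section \ref{sec:family}, we study limits of amoebas in an algebraic family.
In Section \ref{sec:psh}, we estimate plurisubharmonic functions along totally real cubes.
In Section \ref{sec:proof}, we prove Theorems \ref{main} and \ref{double} and Corollary \ref{Borel}.

\section{Notation and terminology}\label{sec:notation}
\begin{itemize}
\item $\Log\colon T(\C)\to\R^n$: the map $w\mapsto(\log|w_1|,\dots,\log|w_n|)$
\item $\Trop(Z)$: the tropicalization of a closed subvariety $Z\subset T$, in the max convention, for the trivial valuation unless another real valuation is given (\cite{MS15})
\item $\Star_x\Sigma$: the set of $v$ such that $x+tv\in\Sigma$ for all small $t>0$
\item $\langle\sigma\rangle\subset\C^n$: the complex linear span of the differences of points of a polyhedron $\sigma\subset\R^n$
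\item $H^*_c$: cohomology with compact supports and coefficients in $\Q$
\item $B(a,r)$: the open ball with center $a$ and radius $r$
\end{itemize}

Polyhedra and cones are closed and convex unless we call them open.
A polyhedron $\sigma$ is \textit{transverse} to a complex subspace $L$ if $L\oplus\langle\sigma\rangle=\C^n$.

We fix a non-principal ultrafilter on the set of indices $\nu=1,2,\dots$.
Limits in $\nu$ and the words ``almost all $\nu$'' refer to it.
The limit of closed sets $X_\nu$ is the set of limits of points $x_\nu\in X_\nu$.
This is the limit in the compact metrizable space of closed subsets of the ambient manifold.

Throughout this paper, we assume $1\leq d\leq n$ and put $q:=n-d$.

\section{Tropicalizations and exponential sums}\label{sec:trop}
In this section, we recall the description of tropicalizations by compactifications (Subsection \ref{sub:cpt}), the weak Zilber--Pink theorem (Subsection \ref{sub:ZP}), and Gallinaro's theorem (Subsection \ref{sub:Gal}).
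Let $W\subset T$ be an irreducible closed complex subvariety of dimension $q$.
Then $\Trop(W)$ is the support of a rational fan of pure dimension $q$, and it is the logarithmic limit set of $W$ (\cite{MS15}).

\subsection{Compactifications}\label{sub:cpt}
We follow the geometric tropicalization of Hacking, Keel, and Tevelev (\cite{HKT09}).
Let $W^0\subset W$ be a smooth dense open subset.
We take a smooth compactification of $W^0$ whose boundary $D_1\cup\dots\cup D_l$ has simple normal crossings.
Let $\|s_k\|$ be a smooth Hermitian norm of the section defining $D_k$.
We define $e_k\in\Z^n$ by $\langle m,e_k\rangle=-\operatorname{ord}_{D_k}w^m$.
For a small $\eta>0$, we put
$$\mu_k:=\max\{0,\log(\eta/\|s_k\|)\},\qquad \ell:=\sum_k\mu_ke_k\colon W^0\to\R^n.$$
For $J\subset\{1,\dots,l\}$, we put $D_J:=\bigcap_{k\in J}D_k$, and $O_J\subset\R_{\geq0}^l$ the open orthant of vectors with support $J$.

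\begin{lem}\label{collar}
Let $\eta$ be sufficiently small.
\begin{enumerate}
\item Over each $O_J$, the map $\mu=(\mu_k)_k$ is a trivial bundle with compact fiber. The fiber is non-empty if and only if $D_J\neq\emptyset$.
\item The map $\Log-\ell$ is bounded, and $\ell(W^0)=\Trop(W)$.
\end{enumerate}
\end{lem}
\begin{proof}
Locally, $\log\|s_k\|$ is the sum of a smooth function and the logarithm of the modulus of a coordinate.
Hence at each point of $W^0$, the functions $\log\|s_k\|$ with $\|s_k\|\leq\eta$ have independent differentials.
Thus $\mu^{-1}(O_J)$ is a manifold with corners, and its map to $O_J$ is proper and submersive on every stratum.
Ehresmann's theorem gives (1).
The boundedness in (2) follows from the definition of $e_k$.
By (1), $\ell(W^0)$ is the union of the cones spanned by $(e_k)_{k\in J}$ for $D_J\neq\emptyset$.
It has finite Hausdorff distance from $\Log W$, so it is the logarithmic limit set.
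\end{proof}

\begin{lem}\label{easy}
Let $L\subset\C^n$ be a subspace of dimension $d$ transverse to a cone $\sigma$ of $\Trop(W)$.
\begin{enumerate}
\item We have $\dim AL+\dim W^A\geq\rank A$ for every integer matrix $A$.
\item At a general point of $W$, the tangent space in logarithmic coordinates is complementary to $L$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $A\sigma\subset\Trop(\overline{W^A})$, we have $\dim A\langle\sigma\rangle\leq\dim W^A$, and (1) follows.
For (2), we use residues as in \cite[proof of Proposition 5.2]{Mik21}.
Let $\Omega$ be the invariant $q$-form on $T$ given by a volume form on $\C^n/L$.
By Lemma \ref{collar}, there is $J$ with $|J|=q$ and $D_J\neq\emptyset$ such that $(e_k)_{k\in J}$ spans $\langle\sigma\rangle$.
The residue of $\Omega|_{W^0}$ at a point of $D_J$ is $\pm\Omega(\bigwedge_{k\in J}e_k)\neq0$.
Hence $\Omega|_{W^0}\neq0$.
\end{proof}

\subsection{Fibers of monomial maps}\label{sub:ZP}
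For an irreducible closed subvariety $C\subset W$, we put $[C]$ the smallest coset of a subtorus containing $C$, and $\operatorname{def}C:=\dim[C]-\dim C$.
We say that $C$ is \textit{optimal} if every strictly larger irreducible closed subvariety of $W$ has strictly larger defect.
We use the following form of the weak Zilber--Pink theorem.

\begin{thm}[{Poizat \cite[Corollaire 3.7]{Poi01}}]\label{Poizat}
There is a finite set $\mathcal H$ of subtori such that for every optimal $C\subset W$, the coset $[C]$ is a translate of a member of $\mathcal H$.
\end{thm}

\begin{cor}\label{equi}
There is a smooth dense open subset $W^0\subset W$ such that for every integer matrix $A$, all fibers of $W^0\to W^A$ have dimension at most $q-\dim W^A$.
\end{cor}
\begin{proof}
For a subtorus $H$, we put $f(H)$ the dimension of the generic fiber of $W$ over its image in $T/H$.
We choose $W^0$ so that for $H\in\mathcal H$, the fibers of $W^0\to T/H$ have dimension at most $f(H)$.
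Let $C$ be an irreducible closed subvariety meeting $W^0$, and let $[C]$ be a translate of $G$.
It suffices to show $\dim C\leq f(G)$, since $f$ is increasing.
We take an optimal $C'\supset C$ with $\operatorname{def}C'\leq\operatorname{def}C$.
Let $[C']$ be a translate of $H\in\mathcal H$.
Then $G\subset H$ and
$$f(G)\geq f(H)-\dim H/G\geq\dim G-\operatorname{def}C'\geq\dim C.\qedhere$$
\end{proof}

\subsection{Exponential sums}\label{sub:Gal}
A subspace $L\subset\C^n$ is \textit{free} if it lies in no hyperplane defined over $\Q$.

\begin{thm}[{Gallinaro \cite[Theorem 8.8]{Gal23}}]\label{Gallinaro}
Let $L\subset\C^n$ be a free subspace and $Z\subset T$ an irreducible closed complex subvariety.
If $\dim AL+\dim Z^A\geq\rank A$ for every integer matrix $A$, then $\exp(L)\cap Z\neq\emptyset$.
\end{thm}

\begin{cor}\label{isolated}
Let $L$ be a free subspace of dimension $d$.
Let $Z,Z'\subset T$ be closed complex subvarieties with $Z$ of pure dimension $q$ and $\dim Z'<q$.
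Assume that a cone of $\Trop(Z)$ is transverse to $L$.
Then $L\cap\exp^{-1}(Z)$ has an isolated point outside $\exp^{-1}(Z')$.
\end{cor}
\begin{proof}
Let $Z_1$ be a component of $Z$ whose tropicalization has a transverse cone.
By Lemma \ref{easy} (2), there is a Laurent polynomial $\phi$, not zero on $Z_1$, such that $Z_1\cap\{\phi\neq0\}$ avoids $Z'$ and consists of smooth points of $Z$ with tangent space complementary to $L$.
We apply Theorem \ref{Gallinaro} to $L\times\C$ and the graph of $\phi$ over this set.
The inequalities follow from Lemma \ref{easy} (1).
Indeed, after row operations, at most one row of $A$ involves the new coordinate, and such a row adds one to the dimension of the image of $L\times\C$.
\end{proof}

\section{Real parts of algebraic varieties}\label{sec:real}
In this section, we prove a vanishing theorem (Subsection \ref{sub:van}) and deduce Theorem \ref{real} from it (Subsection \ref{sub:real}).

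\subsection{A vanishing theorem}\label{sub:van}
\begin{lem}\label{Stein}
Let $f\colon Z\to\C^r$ be a morphism from a complex variety of dimension $m$.
Assume that its image has dimension $b$ and that its fibers have dimension at most $m-b$.
Let $Q\subset\C^r$ be a product of closed discs or closed half-planes.
Then $H^i_c(f^{-1}(Q))=0$ for $i>2m-b$.
\end{lem}
\begin{proof}
We regard $f$ as a map to $(\mathbb P^1)^r$, where the closure $\overline Q$ is a closed polydisc in an affine chart.
The sheaf $R^jf_!\Q$ is constructible, its support has dimension at most $b$, and it is zero for $j>2(m-b)$.
Its cohomology on a Stein open set vanishes in degrees greater than $b$ (\cite[Theorem 10.3.8]{KS90}).
Passing to the limit over neighborhoods, we get the same vanishing on $\overline Q$.
The assertion follows from the Leray spectral sequence.
\end{proof}

We also use the following observation.
\begin{equation}\label{convex}
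\parbox{0.85\textwidth}{Let $O$ be an open convex subset of a real affine space, and $h$ an affine function which is negative somewhere on $O$. Then $H^*_c(O\cap\{h\geq0\})=0$.}
\end{equation}
It holds because the inclusion of the non-empty open convex set $O\cap\{h<0\}$ in $O$ induces an isomorphism on $H^*_c$.

Let $(p,W)$ be a rotund pair as in Theorem \ref{real}.
We take $W^0$ from Corollary \ref{equi}, and $\mu$, $\ell$, $e_k$ from Subsection \ref{sub:cpt}.
We choose a complete simplicial rational fan in the dual space of $\R^n$ such that every $e_k$ has constant sign on every open cone $c$.
Let $\xi_1,\dots,\xi_r$ be integral generators of $c$, and $A_c$ the matrix with these rows.
We put
$$a_c:=\dim A_c\,p(Y),\qquad b_c:=\dim W^{A_c},$$
so that $a_c+b_c\geq r$.
Let $U\subset Y$ be any dense Zariski open subset on which, for every $c$, the fibers of $A_c\,p$ have dimension at most $d-a_c$.
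We put $V:=U\times W^0$, a connected complex manifold of dimension $n$, and
$$\Phi\colon V\to\R^n,\qquad \Phi(y,w):=\re p(y)-\ell(w).$$
Let $\mathbb S$ be the unit sphere of the dual space.

\begin{prp}\label{vanishing}
The set $Z:=\{(y,w,\xi)\in V\times\mathbb S\mid\langle\xi,\Phi(y,w)\rangle\leq0\}$ satisfies $H^{2n}_c(Z)=0$.
\end{prp}
\begin{proof}
It suffices to prove this for the part $Z_c$ of $Z$ over each open cone $c\neq\{0\}$.
We put
\begin{align*}
U_c&:=\{y\in U\mid\langle\xi_j,\re p(y)\rangle\leq0\ \text{for all } j\},\\
W_c&:=\{w\in W^0\mid\mu_k(w)=0\text{ whenever }e_k\text{ is negative on }c\}.
\end{align*}
For $\xi\in c$ and $t\in\R$, we put $F_{\xi,t}:=\{w\in W^0\mid\langle\xi,\ell(w)\rangle\geq t\}$.
We stratify it by the sets $\mu^{-1}(O_J)$.
The inequality $\sum_k\mu_k\langle\xi,e_k\rangle\geq t$ holds on all of $O_J$ exactly when $t\leq0$ and no $e_k$ $(k\in J)$ is negative on $c$.
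By Lemma \ref{collar} (1) and \eqref{convex}, we get
\begin{equation}\label{fiber}
H^*_c(F_{\xi,t})=0\quad(t>0),\qquad W_c\subset F_{\xi,t},\ \ H^*_c(F_{\xi,t}\setminus W_c)=0\quad(t\leq0).
\end{equation}

The fiber of $Z_c$ over $(y,\xi)$ is $F_{\xi,t}$ with $t=\langle\xi,\re p(y)\rangle$.
By \eqref{fiber}, $Z_c$ has the same $H^*_c$ as its closed subset
$$\{(y,\xi)\in U\times(c\cap\mathbb S)\mid\langle\xi,\re p(y)\rangle\leq0\}\times W_c.$$
The fiber of the first factor over $y$ is the whole open $(r-1)$-simplex $c\cap\mathbb S$ if $y\in U_c$.
Otherwise its $H^*_c$ vanishes by \eqref{convex}.
Hence
$$H^{2n}_c(Z_c)\cong H^{2n-r+1}_c(U_c\times W_c).$$

By Lemma \ref{Stein}, we have $H^i_c(U_c)=0$ for $i>2d-a_c$.
On $W_c$ we have $\langle\xi_j,\ell\rangle\geq0$ for all $j$.
Since $\Log-\ell$ is bounded, there are $C>0$ and $t<0$ such that, with $\xi=\sum_j\xi_j$,
$$W_c\subset\{w\in W^0\mid|w^{-\xi_j}|\leq C\ \text{for all } j\}\subset F_{\xi,t}.$$
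By \eqref{fiber}, $H^*_c(W_c)$ is a quotient of the $H^*_c$ of the middle set.
Hence $H^i_c(W_c)=0$ for $i>2q-b_c$, again by Lemma \ref{Stein}.
Since $2n-r+1>2n-a_c-b_c$, the K\"unneth formula gives the assertion.
\end{proof}

\begin{cor}\label{robust}
There is a compact subset $K\subset U$ such that $\re p(K)-\Trop(W)$ is a neighborhood of $0$.
\end{cor}
\begin{proof}
For a connected open subset $\Omega\subset V$, we put $\theta_\Omega\in H^{2n}_c(\Omega\times\mathbb S)$ the pull-back of the orientation class of $\Omega$.
By Proposition \ref{vanishing}, $\theta_V$ comes from the open set $\{\langle\xi,\Phi\rangle>0\}$.
Compactly supported cohomology commutes with increasing unions of open sets.
Hence there are a relatively compact $\Omega$ and $\epsilon>0$ such that $\theta_\Omega$ comes from the open subset $\{\langle\xi,\Phi\rangle>\epsilon\}$ of $\Omega\times\mathbb S$.
For $|v|<\epsilon$, the class $\theta_\Omega$ therefore vanishes on
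$$Z_v:=\{\langle\xi,\Phi-v\rangle\leq0\}\subset\Omega\times\mathbb S.$$
If $\Phi$ omitted $v$ on $\Omega$, then $Z_v\to\Omega$ would be a proper map whose fibers are hemispheres.
It would induce an isomorphism on $H^*_c$, which is a contradiction.
We take for $K$ the projection of $\overline\Omega$.
\end{proof}

\subsection{Transverse intersections}\label{sub:real}
It remains to exclude the cones which are nowhere transverse.

\begin{proof}[Proof of Theorem \ref{real}]
Clearly (3) implies (2), and (2) implies (1) by Lemma \ref{easy}.
We assume (1), and find a point as in (3) in a given dense Zariski open subset $U$.
We may shrink $U$, so we assume that Corollary \ref{robust} applies to it and to all its dense Zariski open subsets.

For a maximal cone $\sigma$, let $\pi_\sigma\colon\C^n\to\C^d$ be a linear surjection defined over $\R$ with kernel $\langle\sigma\rangle$.
We put $X_\sigma$ the Zariski closure of $\pi_\sigma p(Y)$, and $\iota(x):=-\overline x$.
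There are three cases.
\begin{itemize}
\item[(a)] $X_\sigma=\C^d$. We shrink $U$ so that $\sigma$ is transverse to $dp(T_yY)$ for all $y\in U$.
\item[(b)] $\iota X_\sigma\neq X_\sigma$. We remove the inverse image of $\iota X_\sigma$ from $U$. Then $\re\pi_\sigma p$ has no zero on $U$.
\item[(c)] $\iota X_\sigma=X_\sigma\neq\C^d$. The ideal of $X_\sigma$ is generated by polynomials which are real on $i\R^d$. We choose one of them, $P_\sigma$, whose differential does not vanish at every point of $X_\sigma$.
\end{itemize}
For a general $v\in\R^n$ and every $\sigma$ of type (c), the derivative $P'_\sigma$ of $P_\sigma$ in the direction $\pi_\sigma v$ is not identically zero on $X_\sigma$.
We fix such a $v$, and remove the zeros of the functions $P'_\sigma\circ\pi_\sigma p$ from $U$.

By Corollary \ref{robust}, there are a maximal cone $\sigma$, positive numbers $\epsilon_\nu\to0$, and points $y_\nu\to y\in U$ with $\re p(y_\nu)\in\epsilon_\nu v+\sigma$.
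Then $\re p(y)\in\sigma$, so $\sigma$ is not of type (b).
Suppose that it is of type (c).
We write $\pi_\sigma p(y_\nu)=\epsilon_\nu\pi_\sigma v+ix_\nu$ with $x_\nu$ real.
Then
$$0=P_\sigma(ix_\nu)+\epsilon_\nu P'_\sigma(ix_\nu)+O(\epsilon_\nu^2).$$
Here $P_\sigma(ix_\nu)$ is real, while $P'_\sigma(ix_\nu)$ is purely imaginary with a non-zero limit.
This is impossible.
Hence $\sigma$ is of type (a).
\end{proof}

\section{Limits of amoebas in families}\label{sec:family}
In this section, we construct equations which control all degenerations in an algebraic family (Subsection \ref{sub:eq}).
We use them to describe limits of amoebas (Subsection \ref{sub:lim}) and to show that transverse intersections persist (Subsection \ref{sub:stab}).
Let $\mathcal A$ be a finitely generated $\C$-algebra which is a domain.
Let $\mathcal Z\subset T\times\Spec\mathcal A$ be the closed subscheme defined by a non-zero ideal $I$, with fibers $\mathcal Z_s$.

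\subsection{Uniform tropical bases}\label{sub:eq}
Let $F\supset\C$ be an algebraically closed field with a non-trivial valuation, of any rank, which is trivial on $\C$.
For a closed subvariety $Z\subset T_F$, we put $\red Z$ the set of residues of the points of $Z(F)$ whose coordinates are units.
For a non-zero Laurent polynomial $h$ over $F$ and $b\in T(F)$, we put $\ini_bh$ the residue of $h(bw)$ divided by one of its largest coefficients.

The set $\red Z$ is the special fiber of the closure of $Z$ over the valuation ring, that is, the zero set of the initial forms of all equations of $Z$.
(This is the fundamental theorem of tropical geometry, \cite[Section 3.2]{MS15}. In any rank, a point of the special fiber lifts over a valued extension of $F$ by Chevalley's extension theorem, and then over $F$ by model completeness \cite{Rob56}.)
If $Z$ has pure dimension $m$, then $\red Z$ is empty or has pure dimension $m$ (\cite[Lemme 14.3.10]{EGA}).

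\begin{lem}\label{basis}
There are $h_1,\dots,h_N\in I\setminus\{0\}$ and $c_0\in\mathcal A\setminus\{0\}$, divisible by all non-zero coefficients of the $h_i$, with the following property.
For every $F$, every $F$-point $s$ with $c_0(s)\neq0$, and every $b\in T(F)$,
\begin{enumerate}
\item $\red(b^{-1}\mathcal Z_s)$ is the common zero set of the $\ini_bh_i(s,\cdot)$,
\item if it is empty, then one of the $\ini_bh_i(s,\cdot)$ is a monomial.
\end{enumerate}
\end{lem}
\begin{proof}
First let $s\colon\mathcal A\to F$ be injective.
Consider the space of elements of $IF[w^{\pm1}]$ supported in a given finite set of monomials, and substitute $bw$ for $w$.
We take its reduced echelon basis with respect to a largest Pl\"ucker coordinate.
This basis has integral entries, and its residue is a reduced echelon basis of the space of initial forms.
In particular, its residue contains every monomial of that space.
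The basis vectors have minimal supports, so they are proportional to polynomials $h(s,bw)$ with $h\in I$.

Consequently, if $1\notin\red(b^{-1}\mathcal Z_s)$, then some $h\in I$ has an initial form which does not vanish at $1$.
If $\red(b^{-1}\mathcal Z_s)$ is empty, then some $h\in I$ has a monomial initial form.
For each $h$, these are first-order conditions on $(s,b)$.
Injectivity of $s$ is the conjunction of the conditions $c(s)\neq0$ for $c\in\mathcal A\setminus\{0\}$.
By the compactness theorem, finitely many $h$ and $c$ suffice.
To get (1), we multiply $b$ by points with unit coordinates.
\end{proof}

We write $h_i=\sum_mc_{i,m}w^m$ with $c_{i,m}\neq0$, and put $S:=\Spec\mathcal A[1/c_0]$.
Enlarging $c_0$, we assume that $\mathcal Z$ is flat over $S$, that its fibers have the dimension of the generic fiber, and that they are pure-dimensional if the generic fiber is.

\subsection{Limits}\label{sub:lim}
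We pass from complex to non-archimedean absolute values by an ultrapower, as in \cite{DHL23}.

\begin{lem}\label{limits}
Let $s_\nu\in S(\C)$.
\begin{enumerate}
\item For $b_\nu\in T(\C)$, the limit of $b_\nu^{-1}\mathcal Z_{s_\nu}$ is an algebraic variety of dimension at most that of the fibers. It is empty or of pure dimension $q$ if the fibers have pure dimension $q$. It is unchanged when we replace $s_\nu$ by $s'_\nu\in S(\C)$ such that $c_{i,m}(s'_\nu)/c_{i,m}(s_\nu)\to1$ for all $i,m$.
\item Let $x_\nu\in\R^n$ and $t_\nu\to\infty$. We put $\beta_{i,m,\nu}:=\log|c_{i,m}(s_\nu)|+\langle m,x_\nu\rangle$ and
$$\gamma_{i,m}:=\lim_\nu\,(\beta_{i,m,\nu}-\max_{m'}\beta_{i,m',\nu})/t_\nu\in[-\infty,0].$$
Then the limit $\Sigma$ of $(\Log\mathcal Z_{s_\nu}-x_\nu)/t_\nu$ is the set of $y\in\R^n$ such that, for every $i$, the maximum $\max_m(\gamma_{i,m}+\langle m,y\rangle)$ is attained at least twice.
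\item If the fibers have pure dimension $q$, then for $y\in\Sigma$, the set $\Star_y\Sigma$ is the tropicalization of a complex variety of pure dimension $q$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F$ be the ultrapower of $\C$, and $s=(s_\nu)$.
For (1), we apply Lemma \ref{basis} (1) to the valuation ring of bounded sequences, for which $\red$ is the limit.

For (2), we use the valuation ring $\{(a_\nu)\mid\lim t_\nu^{-1}\log|a_\nu|\leq0\}$ and $b=(e^{x_\nu+t_\nu y})$.
Then $y\in\Sigma$ if and only if $\red(b^{-1}\mathcal Z_s)\neq\emptyset$.
By Lemma \ref{basis}, this holds if and only if no $\ini_bh_i(s,\cdot)$ is a monomial.

For (3), we use the larger valuation ring $\{(a_\nu)\mid\lim t_\nu^{-1}\log|a_\nu|<\infty\}$.
Its residue field carries a real valuation, for which $\Sigma$ is the tropicalization of $\red((e^{-x_\nu})\mathcal Z_s)$.
Hence $\Star_y\Sigma$ is the tropicalization of an initial degeneration of this variety (\cite[Lemma 3.3.6]{MS15}).
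That degeneration has pure dimension $q$, and it is defined over a countable field which embeds in $\C$.
\end{proof}

\subsection{Persistence of transverse intersections}\label{sub:stab}
We assume that the fibers have pure dimension $q$.
We put $\mathfrak L$ the set of all limits $\Sigma$ in Lemma \ref{limits} (2).
Each of them is a union of a bounded number of polyhedra of dimension at most $q$, and the spans of these polyhedra belong to a fixed finite set.

We fix an injective linear map $\lambda\colon\C^d\to\C^n$ with image $L$.
For a polyhedral set $\Sigma$ of dimension at most $q$, we put $\Sigma^\pitchfork$ the union of its polyhedra which are transverse to $L$.
We put
$$\mathfrak S:=\{\Star_y\Sigma\mid\Sigma\in\mathfrak L,\ y\in\Sigma^\pitchfork\}.$$
By Lemma \ref{limits} (2), this set is finite.
By Lemma \ref{limits} (3), each $\Sigma_0\in\mathfrak S$ contains the tropicalization of an irreducible $q$-dimensional variety with a transverse cone.
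Theorem \ref{real} for the map $a\mapsto v+\lambda(a)$ shows that
\begin{equation}\label{dense}
\{a\in\C^d\mid v+\re\lambda(a)\in\Sigma_0^\pitchfork\}\ \text{ is Zariski dense}\qquad(\Sigma_0\in\mathfrak S,\ v\in\R^n).
\end{equation}

\begin{dfn}
Let $\epsilon_0>0$.
A closed set $X\subset\R^n$ is \emph{admissible} if for some $\Sigma_0\in\mathfrak S$, every point of $\Sigma_0\cap\overline{B(0,1)}$ has distance at most $\epsilon_0$ from $X$.

A \emph{cube} is the image of $[-1,1]^d$ under a complex affine automorphism of $\C^d$ which maps the polydisc of radius $8$ into $B(0,1/2)$.
\end{dfn}

Limits of admissible sets are admissible.
If the limit of $X_\nu$ contains $\Sigma_0\cap\overline{B(0,1)}$ for some $\Sigma_0\in\mathfrak S$, then almost all $X_\nu$ are admissible.

\begin{prp}\label{persist}
For sufficiently small $\epsilon_0$, the following holds for every admissible $\Sigma\in\mathfrak L$.
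We have $\Sigma^\pitchfork\neq\emptyset$, and there are a cube $\Delta$ and $\Sigma_0\in\mathfrak S$ such that for all sufficiently large $K$,
$$K(\Sigma-\re\lambda(a))\supset\Sigma_0\cap\overline{B(0,1)}\qquad(a\in\Delta).$$
\end{prp}
\begin{proof}
First we show $\dist(0,\Sigma^\pitchfork)\leq C_0\epsilon_0$ with $C_0$ independent of $\Sigma$.
For $\epsilon_0\leq r\leq1$, every member of $\mathfrak S$ contains a transverse $q$-dimensional disc in $B(0,r)$ of radius comparable to $r$.
If $\Sigma^\pitchfork$ misses $B(0,2r)$, then such a disc is covered by the $\epsilon_0$-neighborhoods of the non-transverse polyhedra of $\Sigma$.
Their number is bounded, and each of these neighborhoods meets the disc inside a slab of width $O(\epsilon_0)$.
Comparing volumes, we get $r=O(\epsilon_0)$.
(For $q=0$, all polyhedra of $\Sigma$ are transverse.)

By \eqref{dense}, for $\Sigma_0\in\mathfrak S$ and $v\in\R^n$, there is $a'$ with $v+\re\lambda(a')\in\Sigma_0^\pitchfork$.
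The pairs $(v,a')$ form finitely many polyhedral cones, so we can take $|a'|\leq C_1|v|$ with a uniform $C_1>0$.
Let $a_0$ minimize
$$\psi(a):=\dist(\re\lambda(a),\Sigma^\pitchfork)+\frac{|a|}{2C_1}.$$
Then $|a_0|\leq2C_0C_1\epsilon_0<1/4$.
Let $y\in\Sigma^\pitchfork$ be a nearest point to $\re\lambda(a_0)$, and $v:=\re\lambda(a_0)-y$.
We take $a'$ for $\Star_y\Sigma$ and $v$.
For small $t>0$, the point $y+t(v+\re\lambda(a'))$ lies in $\Sigma^\pitchfork$.
Hence $\psi(a_0+ta')\leq\psi(a_0)-t|v|/2$, and so $v=0$.

For a transverse cone $\sigma$, the set $\{a\mid\re\lambda(a)\in\sigma\}$ is a convex cone in a totally real subspace of dimension $d$.
By \eqref{dense} for $\Star_y\Sigma$ and $v=0$, one of these cones has dimension $d$.
Hence there is a cube $\Delta$ near $a_0$ with $\re\lambda(\Delta)\subset\Sigma^\pitchfork$.
We shrink it so that $\re\lambda(\Delta)$ lies in the relative interior of one cell of a polyhedral decomposition of $\Sigma$.
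We take for $\Sigma_0$ the star along this cell.
\end{proof}

From now on, we fix such an $\epsilon_0$.

\section{Plurisubharmonic functions on cubes}\label{sec:psh}
In this section, we show that a plurisubharmonic function satisfies an almost Lipschitz upper bound at most points of a cube.

\begin{lem}\label{psh}
For a cube $\Delta$, there are $C,r_0>0$ with the following property.
Let $u$ be a plurisubharmonic function on $B(0,1)\subset\C^d$ with $u\leq1$ and $u(0)=0$.
Then for $0<r<r_0$,
$$\int_\Delta|u(a)|\,da\leq C,\qquad\int_\Delta\Big(\sup_{B(a,r)}u-u(a)\Big)da\leq Cr\log\frac1r.$$
\end{lem}
\begin{proof}
Let $\phi\geq0$ be superharmonic on the disc of radius $8$ in $\C$.
For $|b|\leq2$ and complex $h$ with $|h|\leq r\leq1/4$, we have
\begin{equation}\label{one}
\int_{-1}^1\phi(x+h)\,dx\leq C\phi(b),\qquad\int_{-1}^1|\phi(x+h)-\phi(x)|\,dx\leq C\phi(b)\,r\log\frac1r.
\end{equation}
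By the Riesz decomposition, it suffices to check this for positive harmonic functions and for Green functions.
If there is no pole in the disc of radius $4$, it follows from Harnack's inequality.
Otherwise $\phi(b)$ is bounded below, and it follows by integrating the logarithm.

We use the affine coordinates in which $\Delta=[-1,1]^d$, and put $v:=1-u\geq0$.
The mean of $v$ over $B(0,1)$ is at most $1$.
Hence there is a point $b$ in the polydisc of radius $2$ with $v(b)\leq C$.
Applying the first inequality of \eqref{one} to each variable in turn, we get $\int_\Delta v\leq C$.
Let $h\in\C^d$ with $\max_j|h_j|\leq r$.
We pass from $a$ to $a+h$ by changing one coordinate at a time.
We use the second inequality of \eqref{one} in that coordinate and the first one in the others.
This gives
$$\int_\Delta|u(a+h)-u(a)|\,da\leq Cr\log\frac1r.$$
Finally, by the Poisson inequality, $u-u(a)$ is bounded above on the polydisc of radius $r/2$ around $a$ by $3^d$ times the mean of $|u(a+h)-u(a)|$ over $|h_1|=\dots=|h_d|=r$.
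\end{proof}

\section{Construction of solutions}\label{sec:proof}
In this section, we prove Theorem \ref{main}.
We find a large ball in which the tropical problem is solvable (Subsection \ref{sub:start}), divide it repeatedly (Subsection \ref{sub:descent}), and solve the system near each of the last balls (Subsection \ref{sub:end}).

\subsection{The first ball}\label{sub:start}
Substituting $we^{p-p^0}$ for $w$, we may assume $p=p^0$.
Multiplying $g$ by a Laurent polynomial, we may assume that it vanishes on the other components of $\{f_1=\dots=f_k=0\}$.
We take a finitely generated subalgebra $\mathcal A\subset\cO_\rho$ which contains the coefficients of the $f_i$ and $g$, such that $W$ is defined over its fraction field.
Let $\mathcal W\subset T\times\Spec\mathcal A$ be the closure of $W$, and $\mathcal W':=\mathcal W\cap\{g=0\}$.
Evaluation at $z\in\C^d$ is a point of $\Spec\mathcal A$, and we write $W_z$, $W'_z$ for the fibers.

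We apply Subsection \ref{sub:eq} to $\mathcal W$ and $\mathcal W'$ with a common $c_0$.
We may assume that for $c_0(z)\neq0$, the common zero set of the $f_i(z,\cdot)$ agrees with $W_z$ outside $\{g(z,\cdot)=0\}$.
We put $\mathcal C\subset\cO_\rho\setminus\{0\}$ the finite set consisting of $c_0$ and the coefficients $c_{i,m}$ for both families.
By Lemma \ref{basis} at the generic point, the $h_i$ for $\mathcal W$ are a tropical basis of $W$ for the trivial valuation.

We identify an algebraic closure of $\cK_\rho$ with $\C$ as an abstract field, and apply Theorem \ref{real} to $p$ and a geometric component of $W$.
The set in Theorem \ref{real} (3) is semi-algebraic, so it contains a Zariski dense connected real analytic manifold.
By Baire's theorem, it is not covered by the proper subvarieties $\{d\langle m,p\rangle=0\}$ $(m\in\Z^n\setminus\{0\})$.
Hence there is $z_0\in\C^d$ such that
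\begin{itemize}
\item $\lambda:=dp_{z_0}$ is injective and its image $L$ is free,
\item $\re p(z_0)\in\Trop(W)^\pitchfork$.
\end{itemize}
By homogeneity, we may assume $|z_0|<1/2$.
We use the notions of Subsection \ref{sub:stab} for $\mathcal W$ and $\lambda$.

Let $0<\rho'<\rho$ be greater than the orders of the members of $\mathcal C$.
We fix $0<\delta<1$ with $\rho'+(4d+4)\delta<\rho$.
For large $R$, we put $\kappa:=\delta/\rho$, $t_0:=R^{\rho-\delta}$, and
$$z(\zeta):=Rz_0+R^{1-\rho}\zeta,\qquad P(\zeta):=p(z(\zeta))=R^\rho p(z_0+R^{-\rho}\zeta).$$
As $R\to\infty$, the differential $dP$ tends to $\lambda$ uniformly on $B(0,2t_0)$.
We write $c(\zeta)$, $W_\zeta$, $W'_\zeta$ for $c(z(\zeta))$, $W_{z(\zeta)}$, $W'_{z(\zeta)}$.

\begin{dfn}
A ball $B(\zeta,t)\subset B(0,2t_0)$ is \emph{good} if no $c\in\mathcal C$ vanishes at $\zeta$ and
\begin{enumerate}
\item $\sup_{B(\zeta,t)}\log|c|-\log|c(\zeta)|\leq R^{-\delta}t^{1-\kappa}$ for all $c\in\mathcal C$,
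\item the set $X(\zeta,t):=(\Log W_\zeta-\re P(\zeta))/t$ is admissible.
\end{enumerate}
\end{dfn}

\begin{lem}\label{first}
For all sufficiently large $R$, there is a good ball of radius $t_0$.
\end{lem}
\begin{proof}
For $c\in\mathcal C$, the supremum of $\log|c|$ and the mean of $|\log|c||$ over $\{|z|\leq R\}$ are $O(R^{\rho'})$.
The ball $\{|z-Rz_0|\leq R^{1-2\delta}\}$ has relative volume $R^{-4d\delta}$.
Hence there is $\zeta_0$ with $|\zeta_0|\leq R^{-\delta}t_0$ such that
\begin{equation}\label{growth}
|\log|c(\zeta_0)||+\sup_{B(0,2t_0)}\log^+|c|=O(R^{\rho'+4d\delta})=o(R^{-2\delta}t_0)\qquad(c\in\mathcal C).
\end{equation}
Since $t_0^{\kappa}\leq R^\delta$, the ball $B(\zeta_0,t_0)$ satisfies (1).
We have $\re P(\zeta_0)=R^\rho\re p(z_0)+o(t_0)$ and $R^\rho/t_0\to\infty$.
By \eqref{growth} and Lemma \ref{limits} (2), along any sequence $R\to\infty$, the limit of $X(\zeta_0,t_0)$ is the star of $\Trop(W)$ at $\re p(z_0)$.
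This star belongs to $\mathfrak S$, so (2) holds for large $R$.
\end{proof}

The growth of the coefficients is not used after this point.

\subsection{Division of good balls}\label{sub:descent}
\begin{prp}\label{divide}
There are $R_*,t_*,K_*$ with the following property.
Let $R\geq R_*$, and let $B(\zeta,t)$ be a good ball with $t\geq t_*$.
Then for some $K\in[4,K_*]$, the ball $B(\zeta,3t/4)$ contains at least $K^{d-\kappa}$ disjoint good balls of radius $t/K$.
\end{prp}
\begin{proof}
Otherwise there are $R_\nu\to\infty$ and good balls $B(\zeta_\nu,t_\nu)$ with $t_\nu\to\infty$ for which no $K\in[4,\nu]$ works.
The limit $\Sigma\in\mathfrak L$ of $X(\zeta_\nu,t_\nu)$ is admissible.
We take $\Delta$ and $\Sigma_0$ from Proposition \ref{persist}.

We put $\omega_\nu:=R_\nu^{-\delta}t_\nu^{1-\kappa}$, and apply Lemma \ref{psh} to the functions
$$u_c(a):=\omega_\nu^{-1}\log\left|\frac{c(\zeta_\nu+t_\nu a)}{c(\zeta_\nu)}\right|\qquad(c\in\mathcal C).$$
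By Chebyshev's inequality, there is $C$, independent of $\nu$ and of a large $K$, such that the set $E_\nu$ of $a\in\Delta$ with
$$|u_c(a)|\leq C,\qquad\sup_{B(a,1/K)}u_c-u_c(a)\leq\frac{C\log K}{K}\qquad(c\in\mathcal C)$$
has at least half of the measure of $\Delta$.
We fix $K\geq4$ so large that Proposition \ref{persist} holds, that $C\log K\leq K^\kappa$, and that every subset of $\Delta$ of at least half the measure contains $K^{d-\kappa}$ points at mutual distances at least $2/K$.

For $a\in E_\nu$, the ball $B(\zeta_\nu+t_\nu a,t_\nu/K)$ lies in $B(\zeta_\nu,3t_\nu/4)$ and satisfies condition (1).
Let $a_\nu\in E_\nu$ be any sequence, with limit $a\in\Delta$.
From $\zeta_\nu$ to $\zeta_\nu+t_\nu a_\nu$, each $\log|c|$ changes by $O(\omega_\nu)=o(t_\nu)$, and $P$ changes by $t_\nu\lambda(a)+o(t_\nu)$.
By Lemma \ref{limits} (2),
$$\lim_\nu X(\zeta_\nu+t_\nu a_\nu,t_\nu/K)=K(\Sigma-\re\lambda(a))\supset\Sigma_0\cap\overline{B(0,1)}.$$
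Since the sequence was arbitrary, for almost all $\nu$ condition (2) holds for every $a\in E_\nu$.
Then this $K$ works, which is a contradiction.
\end{proof}

Starting from the ball of Lemma \ref{first}, we apply Proposition \ref{divide} until all radii are less than $t_*$.
We call the resulting balls \textit{terminal}.
They are disjoint, and their radii are at least $t_*/K_*$.
The sum of the $(d-\kappa)$-th powers of the radii does not decrease in this process.
Hence
\begin{equation}\label{count}
\text{there are at least }(t_0/t_*)^{d-\kappa}\text{ terminal balls.}
\end{equation}

\subsection{Solutions near terminal balls}\label{sub:end}
\begin{prp}\label{terminal}
There is $C_*$ such that for all sufficiently large $R$, the equation $e^{P(\zeta)}\in W_\zeta$ has an isolated solution with $c_0(\zeta)\neq0$ and $e^{P(\zeta)}\notin W'_\zeta$ within distance $C_*$ of the center of each terminal ball.
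\end{prp}
\begin{proof}
Otherwise there are $R_\nu\to\infty$ and centers $\zeta_\nu$ of terminal balls with no such solution within distance $\nu$.
Let $B(\zeta_{\nu,j},t_{\nu,j})$ be the $j$-th ancestor of the terminal ball.
For fixed $j\geq1$, it exists for almost all $\nu$, and
$$4^jt_*/K_*\leq t_{\nu,j}\leq K_*^jt_*,\qquad|\zeta_\nu-\zeta_{\nu,j}|\leq3t_{\nu,j}/4.$$
By condition (1), we have $|c/c(\zeta_{\nu,j})|\leq1+o(1)$ on this ball.
By the Schwarz lemma, $c/c(\zeta_{\nu,j})\to1$ uniformly on $B(\zeta_{\nu,j},7t_{\nu,j}/8)$.
Since $j$ is arbitrary,
$$c(\zeta_\nu+a)/c(\zeta_\nu)\to1\qquad(c\in\mathcal C)$$
locally uniformly in $a\in\C^d$.
We put $b_\nu:=e^{P(\zeta_\nu)}$.
By Lemma \ref{limits} (1), there are algebraic varieties $Z$ and $Z'$ such that
\begin{equation}\label{const}
b_\nu^{-1}W_{\zeta_\nu+a_\nu}\to Z,\qquad b_\nu^{-1}W'_{\zeta_\nu+a_\nu}\to Z'
\end{equation}
for every bounded sequence $a_\nu$.
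Here $Z$ is empty or of pure dimension $q$, and $\dim Z'<q$.

By \eqref{const}, the limit in $\nu$ of $X(\zeta_{\nu,j},t_{\nu,j})$ is $(\Log Z-y_j)/t_j$, where $t_j=\lim_\nu t_{\nu,j}$ and $y_j=O(t_j)$.
These sets are admissible.
Along a subsequence $j\to\infty$, they converge to a translate of $\Trop(Z)$ by Lemma \ref{collar} (2).
This translate is admissible, and it belongs to $\mathfrak L$ by a diagonal argument.
By Proposition \ref{persist}, $\Trop(Z)$ has a cone transverse to $L$.
By Corollary \ref{isolated}, the equation $e^{\lambda(a)}\in Z$ has an isolated solution $a_*$ with $e^{\lambda(a_*)}\notin Z'$.

Let $Q\subset\C^d\times T(\C)$ be a small closed ball around $(a_*,e^{\lambda(a_*)})$.
We choose it disjoint from $\C^d\times Z'$ and containing no other point $(a,e^{\lambda(a)})$ of $\C^d\times Z$.
Near $Q$, we consider
$$\mathcal Y_\nu:=\{(a,w)\mid b_\nu w\in W_{\zeta_\nu+a}\},\qquad\Psi_\nu(a,w):=w-e^{P(\zeta_\nu+a)-P(\zeta_\nu)}\in\C^n.$$
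By flatness, $\mathcal Y_\nu$ is an analytic set of pure dimension $n$.
It converges to $\C^d\times Z$ by \eqref{const}, and $\Psi_\nu$ converges uniformly to $w-e^{\lambda(a)}$.
Hence there is $r>0$ such that for almost all $\nu$, we have $|\Psi_\nu|>r$ on $\mathcal Y_\nu\cap\partial Q$ and $|\Psi_\nu|<r$ at some point of $\mathcal Y_\nu\cap Q$.
Then
$$\Psi_\nu\colon\mathcal Y_\nu\cap Q\cap\{|\Psi_\nu|<r\}\to B(0,r)$$
is proper.
Its fibers are compact analytic sets, hence finite, so it is surjective.
A point over $0$ gives an isolated solution at bounded distance from $\zeta_\nu$.
For almost all $\nu$, the function $c_0$ does not vanish there, and the solution avoids $W'$ by \eqref{const}.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The solutions in Proposition \ref{terminal} are isolated solutions of the system with $g\neq0$, and they satisfy $|z(\zeta)|\leq R$.
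A point is within distance $C_*$ of only a bounded number of centers of terminal balls.
By \eqref{count}, the number of solutions is at least a positive constant times $R^{(\rho-\delta)(d-\delta/\rho)}$.
Since $\delta$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Borel}]
The variety $W$ is the product of the hyperplanes $c_{i,0}+\sum_jc_{i,j}w_{i,j}=0$.
Its tropicalization contains the cone given by $x_{i,1}=0$ and $x_{i,j}\leq0$ $(j\geq2)$ for all $i$.
By the algebraic independence, this cone is transverse to the image of $dp^0$ at a general point.
Hence $(p^0,W)$ is rotund by Lemma \ref{easy}.
We apply Theorem \ref{main} with $g\in\cO_\rho\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{double}]
We choose $z_0$ with non-zero coordinates, and replace $z(\zeta)$ by the coordinatewise logarithm $\log(Rz_0+R^{1-\rho}\zeta)$, with bounded imaginary part.
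Then $E(z(\zeta))=e^{P(\zeta)}$ with the same $P$ as before.
For $c\in\mathcal C$, the supremum of $\log|c|$ and the integral of $|\log|c||$ over a ball of radius $O(\log R)$ around $0$ are bounded by a power of $\log R$.
The image of $B(0,R^{-\delta}t_0)$ has volume comparable to $R^{-4d\delta}$.
Hence \eqref{growth} holds for any fixed $\rho'\in(0,\rho)$.
The rest of the proof is unchanged, and the number of isolated solutions it gives tends to infinity with $R$.
\end{proof}

\end{document}
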